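\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\up}{\overline{\phi}}
\newcommand{\lo}{\underline{\phi}}
\newcommand{\Lip}{\mathrm{Lip}_b}
\newcommand{\dd}{\,\mathrm{d}}

\title{Large deviations without tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupper and Zapata proved that the Large Deviation Principle (LDP) and the Laplace Principle (LP) are equivalent for max-stable monetary risk measures, and that both follow from a tightness condition. We show that tightness is superfluous for limits of sequences. On a separable metric space, a monetary risk measure satisfies the LP if and only if, on the bounded continuous functions, it is max-stable and the pointwise limit of a sequence of convex risk measures that are continuous from above. In particular, exponential tightness can be deleted from Bryc's theorem: a sequence of probability measures satisfies the LDP if and only if its Laplace limit exists for every bounded continuous function. This holds for $\tau$-additive measures on every Dieudonn\'e complete space, and it fails on some locally compact spaces and on some normal spaces. For Baire measures, the limits always satisfy the LP exactly when the space is measure-compact. We also treat Lipschitz test functions and asymptotic shortfall risk measures.
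\end{abstract}

\section{Introduction}

A sequence $(\mu_n)_{n\in\N}$ of Borel probability measures on a topological space $S$ satisfies the \emph{Large Deviation Principle} (LDP) if there is a lower semicontinuous function $I\colon S\to[0,+\infty]$ such that
\begin{equation}\label{eq:classical}
-\inf_{{\rm int}(A)}I\le\liminf_{n\to\infty}\frac1n\log\mu_n(A)\le\limsup_{n\to\infty}\frac1n\log\mu_n(A)\le-\inf_{{\rm cl}(A)}I
\end{equation}
for all Borel sets $A$. By Varadhan's lemma \cite{varadhan}, the limit
\begin{equation}\label{eq:limit}
\phi_{\rm ent}(f):=\lim_{n\to\infty}\frac1n\log\int e^{nf}\dd\mu_n
\end{equation}
then exists for every $f$ in the space $C_b(S)$ of bounded continuous functions, and it obeys the \emph{Laplace Principle} (LP) $\phi_{\rm ent}(f)=\sup_S(f-I)$. Bryc \cite{bryc} proved a converse: if the limits \eqref{eq:limit} exist and the sequence is exponentially tight, then the LDP holds; see also \cite[Theorem 4.4.2]{DZ}. Exponential tightness is not necessary for \eqref{eq:classical}, since it forces $I$ to have compact sublevel sets.

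The functional $\phi_{\rm ent}$ is a monetary risk measure which is \emph{max-stable}, meaning that $\phi(f\vee g)\le\phi(f)\vee\phi(g)$, and much of the theory depends on these properties alone. Bell and Bryc \cite{BB} obtained the LP for max-stable functionals on Polish spaces that are continuous from above; see Akian \cite{akian} for the related theory of idempotent measures. Kupper and Zapata \cite{KZ} defined the LDP for a monetary risk measure $\phi$ on a metric space through its concentration function $J_A:=\inf_{r\in\R}\phi(r1_{A^c})$. They showed that the LDP and the LP are equivalent under max-stability \cite[Theorem 3.1]{KZ}. They also showed that a locally max-stable $\phi$ satisfies both principles under either of the following conditions \cite[Theorem 4.1]{KZ}, in which $I_{\min}$ is the minimal rate function \eqref{eq:Imin}.
\begin{itemize}
\item[(A)] $\inf\{J_{K^c}\colon K\text{ compact}\}=-\infty$.
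\item[(B)] For some $c\in\R$ and all $\varepsilon>0$, there is a compact $K$ with $-J_{K^c}\ge c-\varepsilon$ and $I_{\min}\le c+\varepsilon$ on $K^c$.
\end{itemize}
Later work \cite{KZ2,zapata} relaxes max-stability to weak maxitivity and admits more general spaces, but still uses tightness to obtain the upper bound for closed sets. Comman \cite{comman1,comman2} gave criteria for nets of measures that do not involve compact sets. There, the existence of the limits is supplemented by a further hypothesis, such as a finite subcover condition on closed sets; see \cite[Section 2]{comman2}.

In this article we prove that, for sequences, no supplementary hypothesis is needed. In the classical setting the result reads as follows.
\begin{quote}
\emph{A sequence of Borel probability measures on a separable metric space satisfies the LDP if and only if the limit \eqref{eq:limit} exists for every $f\in C_b(S)$.}
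\end{quote}
Our main result, Theorem \ref{thm:main}, concerns sequences $(\phi_n)$ of monetary risk measures that have a monotone convergence property and a weakly max-stable upper limit. It states that the LDP and the LP are both equivalent to the mere convergence of $\phi_n(f)$ for all $f\in C_b(S)$. The state space may be any Dieudonn\'e complete space. Such spaces need not be normal, so that even the implication from the LP to the LDP goes beyond the known cases, which require normality or compact sublevel sets; cf.\ \cite{comman1,KZ,zapata}. The theorem follows from a sharp estimate, Theorem \ref{thm:estimate}, which bounds the error in the LP by the oscillation of the sequence at infinity. On separable metric spaces we obtain a condition for the LP which, unlike (A) and (B), is necessary as well as sufficient; see Theorem \ref{thm:char}.

It is natural to ask whether tightness can be deleted on every completely regular space, which is the usual generality of Bryc's theorem. We show that it cannot. For Baire measures, Theorem \ref{thm:spaces} identifies the spaces on which convergence implies the LP as the measure-compact ones.

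These results are max-stable counterparts of Alexandroff's theorem \cite{alexandroff}, by which a pointwise limit on $C_b(S)$ of a sequence of measures is again countably additive, and of its analogues for uniformly continuous and Lipschitz functions \cite{pachl,HSWZ}. From that circle of ideas we borrow the classical gliding hump method. We combine it with a localization in the Stone--\v{C}ech compactification, a tool that was applied to max-stable functionals in \cite{BB}.

Section \ref{sec:smooth} fixes the setting and contains the gliding hump lemma. The main results are proved in Section \ref{sec:main}. Section \ref{sec:spaces} deals with the role of the state space, Section \ref{sec:lip} with Lipschitz test functions, and Section \ref{sec:shortfall} with shortfall risk measures.

\section{Sequences of smooth monetary risk measures}\label{sec:smooth}

Let $S$ be a non-empty completely regular Hausdorff space with Stone--\v{C}ech compactification $\beta S$. We write $\X$ for either $C_b(S)$ or the space $B_b(S)$ of bounded Borel functions. A \emph{monetary risk measure} is a non-decreasing map $\phi\colon\X\to\R$ with $\phi(0)=0$ and $\phi(f+c)=\phi(f)+c$ for all $c\in\R$. It is called a \emph{convex risk measure} if it is also convex. As in \cite{KZ}, we say that $\phi$ is \emph{continuous from above} if $\phi(h_k)\downarrow0$ for every sequence $h_k\downarrow0$ in $C_b(S)$. Limits of functions are always pointwise.

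\begin{definition}
A monetary risk measure $\phi\colon\X\to\R$ is \emph{$\tau$-smooth} if, for every net $(f_\alpha)$ in $C_b(S)$,
\begin{itemize}
\item[(S1)] $f_\alpha\downarrow f\in C_b(S)$ implies $\phi(f_\alpha)\downarrow\phi(f)$,
\item[(S2)] $f_\alpha\uparrow f\in\X$ implies $\phi(f_\alpha)\uparrow\phi(f)$.
\end{itemize}
It is \emph{weakly max-stable} if $\phi(f)\le\phi(g_1)\vee\dots\vee\phi(g_N)$ whenever $f\in\X$ is upper semicontinuous, $g_1,\dots,g_N\in\X$ are lower semicontinuous, and $f\le g_1\vee\dots\vee g_N$.
\end{definition}

The second notion is the weak maxitivity of \cite{KZ2}. It follows from max-stability on $\X$, and it implies max-stability on $C_b(S)$. For $\X=C_b(S)$ it is therefore the same as max-stability.

\begin{lemma}\label{lem:convex}
Let $\phi$ be a convex risk measure on $C_b(S)$. If $\phi(h_\alpha)\downarrow0$ for every net $h_\alpha\downarrow0$ in $C_b(S)$, then $\phi$ is $\tau$-smooth. This is the case if $S$ is a separable metric space and $\phi$ is continuous from above.
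\end{lemma}
\begin{proof}
A monetary risk measure is $1$-Lipschitz for the supremum norm. Hence, for $g,h\in C_b(S)$ and $t\in(0,1)$,
\[
\phi(g+h)\le(1-t)\phi\big(\tfrac{g}{1-t}\big)+t\phi\big(\tfrac ht\big)\le\phi(g)+2t\|g\|_\infty+t\phi\big(\tfrac ht\big).
\]
Given a monotone net $f_\alpha\to f$ in $C_b(S)$, take $g=f\wedge f_\alpha$ and $h=|f-f_\alpha|$. Passing to the limit in $\alpha$ and then letting $t\downarrow0$ gives $\phi(f_\alpha)\to\phi(f)$.

Now let $S$ be separable metric and $h_\alpha\downarrow0$. For each $j\in\N$, countably many of the open sets $\{h_\alpha<1/j\}$ cover $S$. So there are $\alpha_1\le\alpha_2\le\cdots$ with $h_{\alpha_k}\downarrow0$, and the last assertion follows.
\end{proof}

\subsection{Rate functions and concentration functions}

A \emph{rate function} is a lower semicontinuous function $I\colon S\to[0,+\infty]$ with $I\not\equiv+\infty$. Its sublevel sets need not be compact. With a monetary risk measure $\phi$ we associate
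\begin{equation}\label{eq:Imin}
I_{\min}(x):=\sup_{f\in C_b(S)}\{f(x)-\phi(f)\}\qquad\text{and, if }\X=B_b(S),\qquad J_A:=\inf_{r<0}\phi(r1_{A^c}).
\end{equation}
The function $I_{\min}$ is non-negative and lower semicontinuous, and $J_A$ is non-decreasing in the Borel set $A$.

For a sequence $(\phi_n)$ of monetary risk measures, $\up:=\limsup_n\phi_n$ and $\lo:=\liminf_n\phi_n$ are again monetary risk measures. We denote the corresponding objects in \eqref{eq:Imin} by $\overline I,\overline J$ and $\underline I,\underline J$.

\begin{definition}
Let $I$ be a rate function. The sequence $(\phi_n)$ satisfies the \emph{LP} with rate function $I$ if $\phi_n(f)\to\sup_S(f-I)$ for all $f\in C_b(S)$. For $\X=B_b(S)$, it satisfies the \emph{LDP} with rate function $I$ if
\[
-\inf_{{\rm int}(A)}I\le\underline J_A\le\overline J_A\le-\inf_{{\rm cl}(A)}I\quad\text{for all Borel sets }A.
\]
A single monetary risk measure satisfies the LP or the LDP if the constant sequence does.
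\end{definition}

By complete regularity, every lower semicontinuous $u\colon S\to[m,+\infty]$, with $m\in\R$, satisfies
\begin{equation}\label{eq:lsc}
u=\sup\{g\in C_b(S)\colon m\le g\le u\}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\phi\colon\X\to\R$ be a monetary risk measure.
\begin{itemize}
\item[(i)] $\phi(u)\ge\sup_S(u-I_{\min})$ for all lower semicontinuous $u\in\X$.
\item[(ii)] If $\phi$ satisfies the LP with rate function $I$, then $I=I_{\min}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $g\in C_b(S)$ with $g\le u$ we have $\phi(u)\ge\phi(g)\ge g-I_{\min}$, so (i) follows from \eqref{eq:lsc}. In (ii), the LP gives $I\ge I_{\min}$. Conversely, each $g\in C_b(S)$ with $g\le I$ has $\phi(g)\le0$, whence $g\le I_{\min}$. By \eqref{eq:lsc}, $I\le I_{\min}$.
\end{proof}

\subsection{A gliding hump lemma}

The following lemma produces a test function along which the sequence oscillates. It is the only place where we use that the risk measures are indexed by $\N$.

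\begin{lemma}\label{lem:hump}
Let $(\phi_n)$ be a sequence of monetary risk measures satisfying {\rm(S1)}, and let $a,b,m\in\R$. Suppose we are given
\begin{itemize}
\item a set $\G\subset C_b(S)$, closed under $\vee$, such that $g\ge m$ and $\up(g)\le b$ for all $g\in\G$,
\item a net $(t_\lambda)_{\lambda\in\Lambda}$ in $C_b(S)$ with $t_\lambda\downarrow m$,
\item sets $\HH(\lambda,\lambda')\subset\{g\in\G\colon g\le t_\lambda\}$ for $\lambda\le\lambda'$.
\end{itemize}
Assume that for every $\lambda\in\Lambda$ there are infinitely many $n$ such that
\begin{equation}\label{eq:humps}
\phi_n(g)>a\quad\text{for some }\lambda'\ge\lambda\text{ and }g\in\HH(\lambda,\lambda').
\end{equation}
Then, for every $\lambda_1\in\Lambda$, there are $\lambda_1\le\lambda_1'\le\lambda_2\le\lambda_2'\le\cdots$ and $g_j\in\HH(\lambda_j,\lambda_j')$ with the following property: if the bounded function $h:=\sup_jg_j$ is continuous, then $\up(h)\ge a$ and $\lo(h)\le b$.
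\end{lemma}
\begin{proof}
Suppose that $\lambda_j$ and $g_1,\dots,g_{j-1}$ have been chosen. By \eqref{eq:humps}, there are $n_j\ge j$, $\lambda_j'\ge\lambda_j$ and $g_j\in\HH(\lambda_j,\lambda_j')$ with $\phi_{n_j}(g_j)>a$. The function $h_j:=g_1\vee\dots\vee g_j$ lies in $\G$, so $\phi_{k_j}(h_j)<b+1/j$ for some $k_j\ge j$. Since $h_j\vee t_\lambda\downarrow h_j$, property (S1) of $\phi_{k_j}$ yields $\lambda_{j+1}\ge\lambda_j'$ with
\[
\phi_{k_j}(h_j\vee t_{\lambda_{j+1}})<b+1/j.
\]
This completes the recursion. For $i>j$ we have $g_i\le t_{\lambda_i}\le t_{\lambda_{j+1}}$, and therefore $g_j\le h\le h_j\vee t_{\lambda_{j+1}}$. If $h$ is continuous, monotonicity gives $\phi_{n_j}(h)>a$ and $\phi_{k_j}(h)<b+1/j$ for all $j$.
\end{proof}

\subsection{Entropic risk measures}\label{sec:ent}

A Borel probability measure $\mu$ is \emph{$\tau$-additive} if $\mu(\bigcup_\alpha U_\alpha)=\sup_\alpha\mu(U_\alpha)$ for every increasing net of open sets. Radon measures are $\tau$-additive, and so is every Borel probability measure on a separable metric space. For such measures, monotone convergence holds along uniformly bounded monotone nets of continuous functions \cite[Section 7.2]{bogachev}. Hence, if every $\mu_n$ is $\tau$-additive, the convex risk measures
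\begin{equation}\label{eq:ent}
\phi_n(f):=\frac1n\log\int e^{nf}\dd\mu_n,\qquad f\in B_b(S),
\end{equation}
are $\tau$-smooth. Since $\phi_n(f\vee g)\le\phi_n(f)\vee\phi_n(g)+\frac{\log2}{n}$, the upper limit $\up$ is max-stable. For $r<0$,
\[
\tfrac1n\log\mu_n(A)\le\phi_n(r1_{A^c})\le\big(\tfrac1n\log\mu_n(A)\big)\vee r+\tfrac{\log2}n .
\]
Thus $\underline J_A$ and $\overline J_A$ are the two middle terms of \eqref{eq:classical}, and the LDP for $(\phi_n)$ is the classical LDP for $(\mu_n)$.

\section{Large deviations from convergence alone}\label{sec:main}

The space $S$ is \emph{Dieudonn\'e complete} if it is homeomorphic to a closed subspace of a product of metric spaces. This class contains all metric, paracompact, Lindel\"of and realcompact spaces, and it is stable under arbitrary products; see \cite[8.5.13]{engelking}. We only need the following well-known property, whose proof we recall.

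\begin{lemma}\label{lem:partition}
Let $S$ be Dieudonn\'e complete and $p\in\beta S\setminus S$. There is a locally finite continuous partition of unity $(\rho_i)$ on $S$ such that each $\rho_i$ vanishes on $V_i\cap S$ for some neighborhood $V_i$ of $p$ in $\beta S$.
\end{lemma}
\begin{proof}
Let $S$ be closed in a product $\prod_\gamma Y_\gamma$ of metric spaces. The projection $\pi_\gamma\colon S\to Y_\gamma$ extends to a continuous map $\beta S\to\beta Y_\gamma$. Let $p_\gamma$ be the image of $p$. If $p_\gamma\in Y_\gamma$ for all $\gamma$, then a net in $S$ converging to $p$ also converges in the product to $(p_\gamma)$. This point lies in $S$, which contradicts $p\notin S$. So $p_\gamma\notin Y_\gamma$ for some $\gamma$. Cover $Y_\gamma$ by open sets whose closures in $\beta Y_\gamma$ miss $p_\gamma$. By paracompactness there is a locally finite partition of unity subordinate to this cover, and we compose it with $\pi_\gamma$.
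\end{proof}

We define the \emph{oscillation at infinity} of a sequence $(\phi_n)$ by
\[
\Delta:=\sup_{R>0}\ \inf_{K\text{ compact}}\ \sup\big\{\up(h)-\lo(h)\colon h\in C_b(S),\ 0\le h\le R,\ h=0\text{ on }K\big\}.
\]
Clearly $\Delta=0$ if the sequence converges on $C_b(S)$.

\begin{theorem}\label{thm:estimate}
Let $S$ be Dieudonn\'e complete, and let $(\phi_n)$ be a sequence of $\tau$-smooth monetary risk measures on $\X$ such that $\up$ is weakly max-stable. If $\Delta<+\infty$, then
\begin{equation}\label{eq:estimate}
\up(f)\le\sup_S(f-\overline I)+\Delta\quad\text{for all upper semicontinuous }f\in\X.
\end{equation}
\end{theorem}
\begin{proof}
It suffices to show that $a-b\le\Delta$ for all real numbers $a,b$ with
\[
\sup_S(f-\overline I)<b<a<\up(f).
\]
Choose $m<M$ such that $m\le b$ and $m\le f\le M$, and put
\[
\G:=\{g\in C_b(S)\colon m\le g\le M,\ \up(g)\le b\}.
\]
As $\up$ is max-stable on $C_b(S)$, this set is closed under $\vee$ and contains $((g-\up(g)+b)\vee m)\wedge M$ for every $g\in C_b(S)$. Hence $\sup\G=(\overline I+b)\wedge M$. Let $u:=f$ if $\X=C_b(S)$, and $u:=(\overline I+b)\wedge M$ if $\X=B_b(S)$. In both cases $u\in\X$ is lower semicontinuous and
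\[
m\le f\le u\le\sup\G.
\]

\emph{Step 1: localization.} Call $p\in\beta S$ \emph{controlled} if there are a neighborhood $V$ of $p$ and a lower semicontinuous $g\in\X$ such that $f\le g$ on $V\cap S$ and $\up(g)\le a$. Every $x\in S$ is controlled. Indeed, $f(x)<\overline I(x)+b$, so there is $g\in C_b(S)$ with $\up(g)=b$ and $g(x)>f(x)$, and the set $\{g>f\}$ is open in $S$.

If all points of $\beta S$ were controlled, compactness would give lower semicontinuous $g_1,\dots,g_N\in\X$ with $f\le g_1\vee\dots\vee g_N$ and $\up(g_i)\le a$. Weak max-stability would then imply $\up(f)\le a$, which is false. We may therefore fix a point $p\in\beta S\setminus S$ that is not controlled.

\emph{Step 2: the humps.} Let $(\rho_i)$ be as in Lemma \ref{lem:partition}, and let $\Lambda$ be the family of finite sets of indices, ordered by inclusion. For $F\subset G$ in $\Lambda$, define $\rho_F:=\sum_{i\in F}\rho_i$ and
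\[
t_F:=M-(M-m)\rho_F,\qquad
\HH(F,G):=\big\{g\in\G\colon g\le u\wedge\big(m+(M-m)\rho_{G\setminus F}\big)\big\}.
\]
Then $t_F\downarrow m$. Since $\rho_{G\setminus F}\le1-\rho_F$, every $g\in\HH(F,G)$ satisfies $g\le t_F$. The set $\HH_F:=\bigcup_{G\supset F}\HH(F,G)$ is closed under $\vee$, and we claim that
\begin{equation}\label{eq:supH}
\sup\HH_F=u\wedge t_F .
\end{equation}
Let $x\in S$ and $c<u(x)\wedge t_F(x)$. Choose $g'\in\G$ with $g'(x)>c$. By \eqref{eq:lsc}, choose $g''\in C_b(S)$ with $m\le g''\le u$ and $g''(x)>c$. Finally, let $G\supset F$ be a finite set containing all $i$ with $\rho_i(x)>0$. Then $g'\wedge g''\wedge(m+(M-m)\rho_{G\setminus F})$ belongs to $\HH(F,G)$ and exceeds $c$ at $x$. This proves \eqref{eq:supH}.

There is a neighborhood $V$ of $p$ such that $t_F=M$, and hence $f\le u\wedge t_F$, on $V\cap S$. Since $u\wedge t_F\in\X$ is lower semicontinuous and $p$ is not controlled, we get $\up(u\wedge t_F)>a$. Thus $\phi_n(u\wedge t_F)>a$ for infinitely many $n$. For each such $n$, property (S2) applied to the increasing net $\HH_F$ gives $g\in\HH_F$ with $\phi_n(g)>a$. This is condition \eqref{eq:humps}.

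\emph{Step 3: an oscillating function.} Let $K\subset S$ be compact. By local finiteness, the set $F_1$ of all $i$ such that $\rho_i$ does not vanish identically on $K$ is finite. Lemma \ref{lem:hump} provides $F_1\subset G_1\subset F_2\subset G_2\subset\cdots$ and $g_j\in\HH(F_j,G_j)$. The sets $G_j\setminus F_j$ are pairwise disjoint. By local finiteness again, each point of $S$ has a neighborhood on which $g_j=m$ for all but finitely many $j$. So $h:=\sup_jg_j$ is continuous, and the lemma gives
\[
\up(h-m)-\lo(h-m)=\up(h)-\lo(h)\ge a-b.
\]
Moreover, $0\le h-m\le M-m$, and $h-m=0$ on $K$. As $K$ was arbitrary, $a-b\le\Delta$.
\end{proof}

\begin{remark}
For $\X=B_b(S)$, tightness is a second reason for $\Delta$ to vanish. If $0\le h\le R$ and $h=0$ on a compact set $K$, then $h\le0\vee(R+r1_K)$ for all $r<0$. Weak max-stability gives $0\le\lo(h)\le\up(h)\le0\vee(R+\overline J_{K^c})$. Hence $\Delta=0$ if $\up$ satisfies (A), and \eqref{eq:estimate} covers the tight case and the convergent case at once.
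\end{remark}

\begin{corollary}\label{cor:Cb}
Let $S$ be Dieudonn\'e complete. If a sequence of $\tau$-smooth monetary risk measures on $C_b(S)$ converges pointwise to a max-stable $\phi$, then $\phi$ satisfies the LP.
\end{corollary}
\begin{proof}
Here $\Delta=0$, so $\phi(f)\le\sup_S(f-I_{\min})$ by Theorem \ref{thm:estimate}. The reverse inequality holds by \eqref{eq:Imin}. Taking $f=0$ shows that $I_{\min}\not\equiv+\infty$.
\end{proof}

The next lemma is the known version of Varadhan's lemma; cf.\ \cite{KZ,KZ2}. It needs neither completeness nor smoothness.

\begin{lemma}\label{lem:varadhan}
Let $(\phi_n)$ be monetary risk measures on $B_b(S)$ such that $\up$ is weakly max-stable. Then the LDP with rate function $I$ implies the LP with rate function $I$.
\end{lemma}
\begin{proof}
Let $f\in C_b(S)$ and $\varepsilon>0$. For $x\in S$ and $O:=\{f>f(x)-\varepsilon\}$, we have $f\ge f(x)-\varepsilon+r1_{O^c}$ for some $r<0$. Hence $\lo(f)\ge f(x)-\varepsilon+\underline J_O\ge f(x)-\varepsilon-I(x)$.

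Next, cover the range of $f$ by finitely many intervals $(c_i-\varepsilon,c_i]$, and put $O_i:=\{f>c_i-\varepsilon\}$. For every $r<0$, the functions $c_i+r1_{O_i^c}$ are lower semicontinuous and their maximum dominates $f$. Using weak max-stability and letting $r\to-\infty$, we obtain
\begin{equation}\label{eq:varupper}
\up(f)\le\max_i\{c_i+\overline J_{O_i}\}.
\end{equation}
Since $f\ge c_i-\varepsilon$ on ${\rm cl}(O_i)$, the right-hand side is at most $\sup_S(f-I)+\varepsilon$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $S$ be Dieudonn\'e complete, and let $(\phi_n)$ be a sequence of $\tau$-smooth monetary risk measures on $B_b(S)$ such that $\up$ is weakly max-stable. The following are equivalent:
\begin{itemize}
\item[(i)] $\lim_n\phi_n(f)$ exists for every $f\in C_b(S)$.
\item[(ii)] $(\phi_n)$ satisfies the LP with some rate function.
\item[(iii)] $(\phi_n)$ satisfies the LDP with some rate function.
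\end{itemize}
The rate function in {\rm(ii)} and {\rm(iii)} is necessarily $\overline I=\underline I$.
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(ii) is Lemma \ref{lem:varadhan}, and (ii)$\Rightarrow$(i) is trivial. The rate function is identified by Lemma \ref{lem:basic}(ii).

(i)$\Rightarrow$(iii): We have $\Delta=0$ and $I:=\overline I=\underline I$. Taking $f=0$ in \eqref{eq:estimate} shows that $I$ is a rate function. Let $r<0$. If $A$ is closed, then $r1_{A^c}$ is upper semicontinuous, and \eqref{eq:estimate} gives
\[
\up(r1_{A^c})\le\big(-\inf_AI\big)\vee r.
\]
If $A$ is open, then $r1_{A^c}$ is lower semicontinuous, and Lemma \ref{lem:basic}(i) gives $\lo(r1_{A^c})\ge-\inf_AI$. Letting $r\to-\infty$ and using the monotonicity of the concentration functions, we obtain the LDP.
\end{proof}

In view of Section \ref{sec:ent}, this contains Bryc's theorem with no tightness assumption.

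\begin{corollary}\label{cor:bryc}
Let $(\mu_n)$ be a sequence of $\tau$-additive Borel probability measures on a Dieudonn\'e complete space, for instance arbitrary Borel probability measures on a separable metric space. Then $(\mu_n)$ satisfies the LDP if and only if the limit \eqref{eq:limit} exists for all $f\in C_b(S)$. The rate function is $I(x)=\sup_{f\in C_b(S)}\{f(x)-\phi_{\rm ent}(f)\}$.
\end{corollary}

The speed $n$ can be replaced by any positive sequence tending to infinity, with the same proof. The corollary therefore also holds for families $(\mu_\varepsilon)_{\varepsilon>0}$, because all sequences $\varepsilon_n\to0$ lead to the same rate function.

On separable metric spaces, Corollary \ref{cor:Cb} accounts for every instance of the LP, including those obtained from (A) or (B).

\begin{theorem}\label{thm:char}
Let $S$ be a separable metric space and $\phi$ a monetary risk measure on $C_b(S)$. The following are equivalent:
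\begin{itemize}
\item[(i)] $\phi$ satisfies the LP.
\item[(ii)] $\phi$ is max-stable and is the pointwise limit of a sequence of convex risk measures that are continuous from above.
\item[(iii)] $\phi$ is max-stable and is the pointwise limit of a sequence of $\tau$-smooth monetary risk measures.
\end{itemize}
If $\phi=\limsup_n\phi_n$ for $\tau$-smooth monetary risk measures $\phi_n$, they are also equivalent to
\begin{itemize}
\item[(iv)] $\phi$ is max-stable, and there are integers $N_n\ge n$ such that $\max_{n\le l\le N_n}\phi_l(f)$ converges for every $f\in C_b(S)$.
\end{itemize}
Under these conditions, every monetary risk measure on $B_b(S)$ that extends $\phi$ satisfies the LDP.
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(iii) is Lemma \ref{lem:convex}, and (iii)$\Rightarrow$(i) is Corollary \ref{cor:Cb}. The maxima in (iv) are $\tau$-smooth and have upper limit $\phi$, so (iv)$\Rightarrow$(iii).

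Assume (i), with rate function $I$. Then $\phi$ is max-stable. The graph of $I$ over $\{I<+\infty\}$ is a separable subset of $S\times\R$. Let $(x_k,I(x_k))_{k\in\N}$ be dense in it, so that
\[
\phi(f)=\sup_{k}\{f(x_k)-I(x_k)\}\quad\text{for all }f\in C_b(S).
\]
With $\psi_n(f):=\max_{k\le n}\{f(x_k)-I(x_k)\}$, the risk measures $\psi_n-\psi_n(0)$ are as required in (ii).

For (iv), let $d$ be the metric and $g_{k,j}:=-j\,(d(x_k,\cdot)\wedge1)$. Since $\phi(g_{k,j})\ge-I(x_k)$, we can choose $N_n\ge n$ such that $\chi_n:=\max_{n\le l\le N_n}\phi_l$ satisfies $\chi_n(g_{k,j})\ge-I(x_k)-1/n$ for all $k,j\le n$. Given $f\in C_b(S)$, $k\in\N$ and $\varepsilon>0$, we have $f\ge f(x_k)-\varepsilon+g_{k,j}$ for some $j$. Hence $\liminf_n\chi_n(f)\ge f(x_k)-\varepsilon-I(x_k)$. It follows that $\liminf_n\chi_n(f)\ge\phi(f)=\limsup_n\chi_n(f)$.

The last assertion follows from \cite[Proposition 3.3]{KZ}, which states that on a metric space the LP implies the LDP for every monetary risk measure on $B_b(S)$.
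\end{proof}

\begin{example}
Let $S=\N$.
\begin{itemize}
\item[(a)] \emph{Neither {\rm(A)} nor {\rm(B)} need hold.} Let $I$ be the indicator of the odd numbers, and let $\mu_n(\{k\})$ be proportional to $2^{-k}e^{-nI(k)}$. The limit \eqref{eq:limit} exists and equals $\sup_S(f-I)$. For each finite $K$ we have $J_{K^c}=0$ and $\sup_{K^c}I=1$, which excludes both conditions.
\item[(b)] \emph{The estimate \eqref{eq:estimate} is sharp.} For $D>0$, let $\phi_n(f):=f(n)\vee(\max_{k\le n}f(k)-D)$. Then
\[
\up(f)=\limsup_kf(k)\vee(\sup f-D),\qquad\lo(f)=\liminf_kf(k)\vee(\sup f-D).
\]
Thus $\up$ is max-stable, $\Delta=D$ and $\overline I\equiv D$. Equality holds in \eqref{eq:estimate} for $f=0$.
\item[(c)] \emph{Sequences and {\rm(S1)} are essential.} The limit along a free ultrafilter is a limit of a net of point evaluations. The functional $\limsup_kf(k)$ is the limit of the sequence $\sup_{k\ge n}f(k)$, whose members satisfy (S2). Both limits are max-stable and have $I_{\min}\equiv+\infty$.
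\end{itemize}
\end{example}

\section{The admissible state spaces}\label{sec:spaces}

Corollary \ref{cor:bryc} has a form that is valid on every completely regular space $S$. The Hewitt realcompactification $\upsilon S$ is Dieudonn\'e complete, and every $f\in C_b(S)$ extends continuously to it. Hence, for $\tau$-additive $\mu_n$, the limits \eqref{eq:limit} exist if and only if the images of the $\mu_n$ satisfy the LDP on $\upsilon S$. The next examples show that one cannot always return from $\upsilon S$ to $S$.

In both examples, $\phi_{\rm ent}(f)=f^\beta(p)$ for a point $p\in\beta S\setminus S$, where $f^\beta$ is the continuous extension of $f$ to $\beta S$. Then $I_{\min}\equiv+\infty$ on $S$, so the LP fails. By Lemma \ref{lem:varadhan}, the LDP fails as well.

\begin{example}[A locally compact space]
Let $p:=(\omega_1,\omega)$, and let $S:=([0,\omega_1]\times[0,\omega])\setminus\{p\}$ be the deleted Tychonoff plank. Then $\beta S=[0,\omega_1]\times[0,\omega]$; see \cite[8.20]{GJ}. For the Dirac measures $\mu_n:=\delta_{(\omega_1,n)}$ we get $\phi_{\rm ent}(f)=\lim_nf(\omega_1,n)=f^\beta(p)$.
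\end{example}

\begin{example}[A normal space]
Let $Y:=\{0,1\}^{\omega_1}$, and let $S$ consist of the points with at most countably many non-zero coordinates. Then $S$ is normal and $\beta S=Y$; see \cite{corson}. Let $\nu_n$ be the Radon product measure on $Y$ under which each coordinate is $0$ with probability $e^{-n^2}$. By Kakutani's theorem \cite{kakutani}, every Borel set of positive $\nu_n$-measure contains a non-empty Baire set. Such a set depends on countably many coordinates, and therefore meets $S$. So $S$ has outer measure one, and $\mu_n(B\cap S):=\nu_n(B)$ defines a Borel probability measure on $S$. It is $\tau$-additive, because the largest open subset of $Y$ with trace $U$ on $S$ increases with $U$. Let $p$ be the point all of whose coordinates are $1$. Every open neighborhood $V$ of $p$ satisfies $\nu_n(V^c)=O(e^{-n^2})$, whence $\phi_{\rm ent}(f)=f^\beta(p)$.
\end{example}

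If all Baire measures are admitted, the good spaces can be described exactly. The space $S$ is called \emph{measure-compact} if $\int h_\alpha\dd\mu\downarrow0$ for every Baire probability measure $\mu$ and every net $h_\alpha\downarrow0$ in $C_b(S)$. All Lindel\"of spaces have this property.

\begin{theorem}\label{thm:spaces}
For a completely regular Hausdorff space $S$, the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is measure-compact.
\item[(ii)] Every max-stable pointwise limit of a sequence of convex risk measures on $C_b(S)$ that are continuous from above satisfies the LP.
\item[(iii)] Whenever $(\mu_n)$ are Baire probability measures for which \eqref{eq:limit} exists on $C_b(S)$, the limit $\phi_{\rm ent}$ satisfies the LP.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Let $P$ be the weak$^*$ compact set of positive linear functionals $\ell$ on $C_b(S)$ with $\ell(1)=1$. By the Daniell--Stone theorem and (i), if $\ell\in P$ is continuous from above, then $\ell(h_\alpha)\downarrow0$ for all nets $h_\alpha\downarrow0$.

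We first recall why $S$ is realcompact, and hence Dieudonn\'e complete. Let $p\in\beta S\setminus S$. The continuous functions $h\colon S\to[0,1]$ with $h^\beta(p)=1$ form a net decreasing to $0$ on $S$. So evaluation at $p$ is not continuous from above, and there is a sequence $h_k\downarrow0$ with $c:=\inf_kh_k^\beta(p)>0$. The continuous function $\sum_k2^{-k}(c-h_k^\beta)^+$ vanishes at $p$ and is positive on $S$. The existence of such a function for each $p$ characterizes realcompactness \cite[3.11.10]{engelking}.

By Corollary \ref{cor:Cb} and Lemma \ref{lem:convex}, it remains to show that $\psi(h_\alpha)\downarrow0$ whenever $h_\alpha\downarrow0$ is a net and $\psi$ is a convex risk measure that is continuous from above. By convex duality,
\[
\psi(f)=\max_{\ell\in P}\{\ell(f)-\psi^*(\ell)\},\qquad\psi^*(\ell):=\sup_{g\in C_b(S)}\{\ell(g)-\psi(g)\}\ge0.
\]
Suppose that $\psi(h_\alpha)\ge\varepsilon>0$ for all $\alpha$. The sets $\{\ell\in P\colon\ell(h_\alpha)-\psi^*(\ell)\ge\varepsilon\}$ are non-empty, compact and decreasing, so they have a common element $\ell$. It satisfies $\psi^*(\ell)<+\infty$ and $\ell(h_\alpha)\ge\varepsilon$ for all $\alpha$. For a sequence $f_k\downarrow0$ and $t>0$, we have $t\ell(f_k)\le\psi(tf_k)+\psi^*(\ell)$. Letting $k\to\infty$ and then $t\to\infty$ shows that $\ell$ is continuous from above. Hence $\ell(h_\alpha)\downarrow0$, a contradiction.

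(ii)$\Rightarrow$(iii): On $C_b(S)$, the functionals \eqref{eq:ent} are convex and continuous from above, and their limit is max-stable.

(iii)$\Rightarrow$(i): Suppose that $h_\alpha\downarrow0$ and $c:=\inf_\alpha\int h_\alpha\dd\mu>0$ for a Baire probability measure $\mu$. Choose $\alpha_1\le\alpha_2\le\cdots$ with $\int h_{\alpha_k}\dd\mu\downarrow c$, and let $h:=\inf_kh_{\alpha_k}$. By directedness, $\int h_\alpha\wedge h_{\alpha_k}\dd\mu\ge c$ for all $\alpha$ and $k$. Thus $\int h_\alpha\wedge h\dd\mu\ge c=\int h\dd\mu$, and so $h_\alpha\ge h$ $\mu$-almost surely for each $\alpha$. Take $\varepsilon>0$ with $\mu(h\ge\varepsilon)>0$, and let $\nu:=\mu(\,\cdot\mid h\ge\varepsilon)$. For the constant sequence $\mu_n:=\nu$, the limit $\phi_{\rm ent}(f)$ exists and is the $\nu$-essential supremum of $f$. Therefore, for $t>0$ and $x\in S$,
\[
I_{\min}(x)\ge-th_\alpha(x)-\phi_{\rm ent}(-th_\alpha)\ge t(\varepsilon-h_\alpha(x)).
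\]
It follows that $I_{\min}\equiv+\infty$, and (iii) fails.
\end{proof}

For the smaller class of $\tau$-additive measures we have only shown that Dieudonn\'e completeness is sufficient and cannot be omitted. We do not claim that it is necessary.

\section{Lipschitz test functions}\label{sec:lip}

In this section $(S,d)$ is a metric space, and convergence is assumed only on the space $\Lip(S)$ of bounded Lipschitz functions. We put $A^\delta:=\{x\in S\colon d(x,A)<\delta\}$.

\begin{theorem}\label{thm:lip}
Let $(S,d)$ be complete, and let $(\phi_n)$ be a sequence of $\tau$-smooth monetary risk measures on $\X$. Suppose that $\phi(f):=\lim_n\phi_n(f)$ exists for all $f\in\Lip(S)$ and that $\phi$ is max-stable on $\Lip(S)$. Then $I(x):=\sup_{f\in\Lip(S)}\{f(x)-\phi(f)\}$ is a rate function, and
\begin{equation}\label{eq:lipLP}
\phi(f)=\sup_S(f-I)\quad\text{for all }f\in\Lip(S).
\end{equation}
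If $\X=B_b(S)$, then moreover
\begin{equation}\label{eq:metricLDP}
-\inf_{{\rm int}(A)}I\le\underline J_A\le\overline J_A\le-\sup_{\delta>0}\inf_{A^\delta}I\quad\text{for all Borel sets }A.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1.} Let $f$ be $L$-Lipschitz with $m\le f\le M$, and let $m<b<\phi(f)$. For $x\in S$ define
\[
f_{x,L}:=\big(f(x)-Ld(x,\cdot)\big)\vee m\le f.
\]
We claim that $\phi(f_{x,L})>b$ for some $x$. Suppose not. Let $\G:=\{g\in\Lip(S)\colon g\ge m,\ \phi(g)\le b\}$, and let $\Lambda\subset\G$ be the set of finite maxima of the functions $f_{x,L}$. With the pointwise order, $\Lambda$ is a net of $L$-Lipschitz functions increasing to $f$. Fix $\eta>0$ with $a:=b+\eta<\phi(f)$, and put
\[
t_\lambda:=m+\frac{M-m}{\eta}(f-\lambda),\qquad\HH(\lambda,\lambda'):=\{\lambda'\wedge t_\lambda\}\subset\G.
\]
Then $t_\lambda\downarrow m$. Where $f>\lambda+\eta$ we have $t_\lambda\ge M$, so $f\le(\lambda+\eta)\vee(f\wedge t_\lambda)$. Since $\phi(\lambda+\eta)\le a<\phi(f)$, max-stability gives $\phi(f\wedge t_\lambda)>a$. As $\lambda'\wedge t_\lambda\uparrow f\wedge t_\lambda$, condition \eqref{eq:humps} follows from (S2). The functions $\lambda'\wedge t_\lambda$ have a common Lipschitz constant, so the function $h$ of Lemma \ref{lem:hump} lies in $\Lip(S)$. The lemma gives $a\le\phi(h)\le b$, which is absurd.

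\emph{Step 2.} Let $f\in\Lip(S)$ be $L$-Lipschitz with $L>0$, and let $b<\phi(f)$. Choose $m<b$ and $M$ with $m\le f\le M$. Starting from $f_0:=f$, Step 1 yields recursively points $x_k$ such that
\[
f_k:=\big(f_{k-1}(x_k)-2^kLd(x_k,\cdot)\big)\vee m
\]
satisfies $f_k\le f_{k-1}$ and $\phi(f_k)>b$. For $k\ge1$, the set $\{f_k>m\}$ lies in the ball with center $x_k$ and radius $2^{-k}(M-m)/L$. It contains $x_{k+1}$, because $f_k(x_{k+1})=\sup f_{k+1}\ge\phi(f_{k+1})>m$. Hence $(x_k)$ is a Cauchy sequence. Let $x$ be its limit.

Let $g\in\Lip(S)$ and $\varepsilon>0$. The function $\tilde g:=g-g(x)+f(x)+\varepsilon$ dominates $f$ near $x$, so $f_k\le\tilde g\vee m$ for large $k$. Thus $b<\phi(\tilde g)\vee m$. Since $m<b$, this means that $g(x)-\phi(g)<f(x)-b+\varepsilon$. It follows that $f(x)-I(x)\ge b$, which proves that $\phi(f)\le\sup_S(f-I)$. The reverse inequality holds by the definition of $I$, and $f=0$ shows that $I$ is a rate function.

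\emph{Step 3.} Let $A$ be a non-empty Borel set and $r<0$. If the open ball with center $x$ and radius $\delta$ lies in $A$, then $r1_{A^c}\ge r\,(1\wedge d(x,\cdot)/\delta)$, so $\lo(r1_{A^c})\ge-I(x)$. For any $\delta>0$ we have $r1_{A^c}\le r\,(1\wedge d(\cdot,A)/\delta)$, so \eqref{eq:lipLP} gives $\up(r1_{A^c})\le(-\inf_{A^\delta}I)\vee r$. Letting $r\to-\infty$ proves \eqref{eq:metricLDP}.
\end{proof}

For the entropic risk measures, \eqref{eq:metricLDP} is the extended, or metric, large deviation principle of Borovkov and Mogulskii \cite{BM}; see also \cite{vysotsky}. It is therefore characterized by convergence as well.

\begin{corollary}\label{cor:lip}
A sequence of $\tau$-additive Borel probability measures on a complete metric space satisfies \eqref{eq:metricLDP} for some rate function if and only if the limit \eqref{eq:limit} exists for all $f\in\Lip(S)$.
\end{corollary}
\begin{proof}
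The ``if'' part is Theorem \ref{thm:lip}. For the converse, repeat the proof of Lemma \ref{lem:varadhan} with $f\in\Lip(S)$. For small $\delta$ we have $f\ge c_i-2\varepsilon$ on $O_i^\delta$, so the right-hand side of \eqref{eq:varupper} is at most $\sup_S(f-I)+2\varepsilon$.
\end{proof}

\begin{remark}
Theorem \ref{thm:lip} and Corollary \ref{cor:lip} fail on every incomplete metric space. If $(x_n)$ is a Cauchy sequence without limit and $\mu_n=\delta_{x_n}$, then \eqref{eq:limit} exists on $\Lip(S)$, but $I\equiv+\infty$.
\end{remark}

\section{Asymptotic shortfall risk measures}\label{sec:shortfall}

Let $w\colon\R\to\R$ be an increasing bijection with $w(0)=0$, extended by $w(+\infty):=+\infty$. Given Borel probability measures $\mu_n$, consider the shortfall risk measures
\begin{equation}\label{eq:shortfall}
\phi_n(f):=\inf\Big\{m\in\R\colon\int e^{nw(f-m)}\dd\mu_n\le1\Big\},\qquad f\in B_b(S).
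\end{equation}
They were treated under conditions (A) or (B) in \cite[Proposition 6.2 and Example 6.2]{KZ}. Without these conditions, we find that their convergence does not depend on $w$ and is equivalent to the classical LDP.

\begin{theorem}
Let $S$ be Dieudonn\'e complete and let every $\mu_n$ be $\tau$-additive. The sequence \eqref{eq:shortfall} converges for all $f\in C_b(S)$ if and only if $(\mu_n)$ satisfies \eqref{eq:classical} for some rate function $I$. In that case,
\[
\lim_{n\to\infty}\phi_n(f)=\sup_S(f-w^{-1}\circ I)\quad\text{for all }f\in C_b(S).
\]
\end{theorem}
\begin{proof}
The integral in \eqref{eq:shortfall} is continuous and strictly decreasing in $m$. It exceeds $1$ exactly when $m<\phi_n(f)$, and it is less than $1$ exactly when $m>\phi_n(f)$. Monotone convergence along nets therefore shows that $\phi_n$ is $\tau$-smooth.

To see that $\up$ is max-stable, let $m>\up(f)\vee\up(g)$ and $\varepsilon>0$. There is $c>0$ such that $w(y-\varepsilon)\le w(y)-c$ on the bounded range of $f\vee g-m$. For large $n$,
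\[
\int e^{nw(f\vee g-m-\varepsilon)}\dd\mu_n\le e^{-nc}\int\big(e^{nw(f-m)}+e^{nw(g-m)}\big)\dd\mu_n\le2e^{-nc}\le1.
\]
Hence $\up(f\vee g)\le m+\varepsilon$.

Finally, we compute the concentration functions, as in \cite[Proposition 6.1]{KZ}. Let $A$ be a Borel set, $\theta_n:=-\frac1n\log\mu_n(A)$ and $r<0$. The number $m_n:=\phi_n(r1_{A^c})$ solves
\[
\mu_n(A)e^{nw(-m_n)}+\mu_n(A^c)e^{nw(r-m_n)}=1.
\]
The first summand is at most $1$, and one of the two is at least $1/2$. This gives
\[
-w^{-1}(\theta_n)\le m_n\le\Big(-w^{-1}\big(\theta_n-\tfrac{\log2}n\big)\Big)\vee\Big(r-w^{-1}\big(-\tfrac{\log2}n\big)\Big).
\]
Consequently, $\overline J_A=-w^{-1}(\liminf_n\theta_n)$ and $\underline J_A=-w^{-1}(\limsup_n\theta_n)$. So $(\phi_n)$ satisfies the LDP with rate function $w^{-1}\circ I$ if and only if \eqref{eq:classical} holds. The assertion now follows from Theorem \ref{thm:main}.
\end{proof}

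\end{document}
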